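\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\wh}{\widehat}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Coupled discrete nonlinear Schr\"odinger type equations: Pfaffian solutions and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $2M$-coupled fully discrete nonlinear Schr\"odinger system and its local and nonlocal reductions are considered for every $M$. We construct Pfaffian solutions with arbitrary Jordan blocks and polarizations, of a size independent of $M$. We then prove the converse: every solution that is rational in the lattice variables and finitely many plane waves, and decays exponentially as $n\to+\infty$, is one of them. These solutions correspond bijectively to the decaying exponential-polynomial solutions of the linearized system. Within this class we find all solutions of both reduced equations. In the focusing case they are all nonsingular and obey an exact mass formula. This answers questions of Zhao, Feng and Feng, with Pfaffians in place of double Casoratians.
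\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger (NLS) equation and its vector version, the Manakov system \cite{Man}, are basic integrable models for wave envelopes. Both are reductions of systems of Ablowitz-Kaup-Newell-Segur type, which also have nonlocal reductions \cite{AM}. Integrable discretizations of the NLS equation in space and time go back to Ablowitz and Ladik \cite{AL}.

We study the $2M$-coupled discrete NLS system
\begin{subequations}\label{sys}
\begin{align}
& i(\wh u-u)-\delta(\wh u+u)+\delta(1+u\cdot v)(u_++\wh u_-)w=0,\\
& i(\wh v-v)+\delta(\wh v+v)-\delta(1+u\cdot v)(v_++\wh v_-)w=0,\\
& (1+\wh u\cdot\wh v)w_+=(1+u\cdot v)w .
\end{align}
\end{subequations}
Here $u,v\in\C^M$ and $w\in\C$ depend on $(n,m)\in\Z^2$, $u\cdot v=u^Tv$, and $\delta\ne0$ is real. Shifts are written $u_\pm=u_{n\pm1,m}$ and $\wh u=u_{n,m+1}$. Up to the reflection $n\to-n$, this is Tsuchida's form \cite{Tsu} of Hirota's discrete coupled modified Korteweg-de Vries system \cite{Hir}. Its second equation follows from the other two under either of the constraints
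\begin{align}
&v=\sigma u^*,\quad w=w^*,\qquad \sigma=\diag(\pm1,\dots,\pm1),\label{loc}\\
&v_{n,m}=u_{-n,-m},\quad w_{n,m}=w_{1-n,-1-m},\label{nonloc}
\end{align}
where $*$ is complex conjugation. We call the resulting equations the local and the nonlocal equation.

For $M=1$, Zhao, Feng and Feng \cite{ZFF} obtained double Casoratian solutions of \eqref{sys}. Using the bilinearization reduction method (see \cite{DLZ}), they gave sufficient conditions for these to satisfy each reduction. They asked how such solutions can be constructed for the $2M$-coupled system, and how its local and nonlocal reductions can be solved.

Several families of solutions are known for $M>1$. Ohta found Pfaffian multi-solitons in the semi-discrete and fully discrete cases \cite{Oh1,Oh2}. Tsuchida \cite{Tsu} developed inverse scattering for the focusing equation, with $2^M\times2^M$ Lax matrices and simple poles. For continuous time, Demontis and van der Mee \cite{DM} used matrix triplets under a quasiscalarity condition, and the breathers for $M=2$ were studied in \cite{COP,LCP}. Le, Chernyavsky and Prinari \cite{LCP} derived the one- and two-body solutions by Hirota's expansion and observed that it terminates. We know of no converse theorem of the kind proved below, even for $M=1$, and of no treatment of \eqref{nonloc} for $M>1$.

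Our Pfaffian has the shape of those in \cite{HIT}, and the first half of its verification is the discrete Moutard transformation of Nimmo and Schief \cite{NS}. The use of Sylvester equations to handle Jordan blocks is borrowed from the generalized Cauchy matrix approach \cite{ZZ}. The converse rests on Lang's finiteness theorem for curves in a torus \cite{Lang}.

Section 2 gives the Pfaffian solutions of \eqref{sys} and proves their completeness. Sections 3 and 4 classify the solutions of the local and nonlocal equations and take the semi-continuous limit. Section 5 contains conclusions.

\section{Pfaffian solutions to the system \eqref{sys}}

\subsection{The solution formula}

As in \cite{Tsu}, we remove a carrier wave. Put
\[
\alpha=\arctan\delta,\quad \kappa=\sin\alpha,\quad \varepsilon=(-i)^ne^{-i\alpha(n+2m)},\quad u=\varepsilon U,\quad v=\varepsilon^{-1}V,\quad \bU=\binom UV .
\]
Then $0<|\kappa|<1$. Since $i\pm\delta=ie^{\mp i\alpha}/\cos\alpha$, system \eqref{sys} becomes
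\begin{align}\label{sysU}
\wh\bU-\bU=\kappa W(\bU_+-\wh\bU_-),\qquad W=(1+U\cdot V)w=(1+\wh U\cdot\wh V)w_+ .
\end{align}
Its linearization at $\bU=0$, $w=1$ is
\begin{align}\label{lin}
L\phi:=\wh\phi-\phi-\kappa(\phi_+-\wh\phi_-)=0 .
\end{align}
For $\gamma=(p,q)\in(\C^\times)^2$, the plane wave $e_\gamma=p^nq^m$ solves \eqref{lin} exactly when $\gamma$ lies on the curve
\[
\mathcal C:\quad q=q(p):=p(1+\kappa p)/(p+\kappa).
\]

Let $A$ be an $N\times N$ matrix with no eigenvalue in $\{0,-\kappa,-1/\kappa\}$, let $r_0\in\C^N$, and let $P,Q$ be constant $M\times N$ matrices. Write $\xi\wedge\eta=\xi\eta^T-\eta\xi^T$ and
\[
J=A+A^{-1},\quad E=A^nq(A)^m,\quad r=Er_0,\quad C=\binom PQ,\quad \Sigma=\begin{pmatrix}0&I\\ I&0\end{pmatrix}.
\]
We impose the following condition equations on skew-symmetric matrices $X=X_{n,m}$ and $Y$, with $Y$ constant:
\begin{subequations}\label{CES}
\begin{align}
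&X_+-X=r_+\wedge r,\qquad \wh X_--X=\wh r_-\wedge r,\label{CESa}\\
&JX-XJ^T=\Theta:=r_+r_-^T+r_-r_+^T-2rr^T,\label{CESb}\\
&J^TY-YJ=G:=P^TQ+Q^TP=C^T\Sigma C.\label{CESc}
\end{align}
\end{subequations}
Define
\begin{align}\label{fgh}
f=\pm\Pf\begin{pmatrix}X&I\\-I&-Y\end{pmatrix},\quad \rho=(I-XY)^{-1}r,\quad g=\varepsilon fP\rho,\quad h=\varepsilon^{-1}fQ\rho,
\end{align}
with the sign chosen so that $f=1$ at $Y=0$. Then $f^2=\det(I-XY)$. The matrix $(I-XY)^{-1}$ is a block of the inverse of the displayed skew matrix, so $f\rho$ is a polynomial in the entries of $X,Y,r$.

\begin{Thm}\label{T1}
Under \eqref{CES}, the functions \eqref{fgh} satisfy
\begin{subequations}\label{bil}
\begin{align}
& i(\wh gf-g\wh f)-\delta(\wh gf+g\wh f)+\delta(g_+\wh f_-+\wh g_-f_+)=0,\\
& i(\wh hf-h\wh f)+\delta(\wh hf+h\wh f)-\delta(h_+\wh f_-+\wh h_-f_+)=0,\\
& f_+f_--f^2=g\cdot h\label{bilc}
\end{align}
\end{subequations}
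on $\Z^2$. Hence $u=g/f$, $v=h/f$, $w=\wh f_-f/(\wh ff_-)$ solve \eqref{sys} wherever $f$ does not vanish at the points involved.
\end{Thm}

\begin{proof}
Replacing $(Y,P)$ by $(tY,tP)$ preserves \eqref{CES}, and \eqref{bil} is polynomial in $t$. So we may assume $f\neq0$ at the points involved. Put $R=(I-XY)^{-1}$ and $S=YR$; the matrix $S$ is skew. If $X'=X+\xi\wedge\eta$, then $(I-X'Y)R=I-(\xi\wedge\eta)S$ multiplies $\xi$ and $\eta$ by $\theta=1+\xi^TS\eta$, and is the identity modulo their span. Hence
\begin{align}\label{rk2}
f'=\theta f,\qquad R\xi=\theta R'\xi,\qquad R\eta=\theta R'\eta,
\end{align}
where the sign in the first relation is fixed at $t=0$.

Let subscripts $a$, $b$, $ab$ denote the shifts by $(1,0)$, $(-1,1)$, $(0,1)$. By \eqref{CESa} and \eqref{rk2}, we have $\theta_a:=f_a/f=1+r_a^TSr$ and $Rr_a=\theta_a\rho_a$, and likewise for $b$. Since $r_{ab}-r=\kappa(r_a-r_b)$,
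\[
X_{ab}-X=r_a\wedge r+r_{ab}\wedge r_a=\kappa\, r_a\wedge r_b .
\]
Therefore
\[
(I-X_{ab}Y)\rho=r-\kappa(\theta_b-1)r_a+\kappa(\theta_a-1)r_b=r_{ab}-\kappa(\theta_br_a-\theta_ar_b).
\]
Apply $R_{ab}$. By \eqref{rk2}, $R_{ab}r_a=(f_a/f_{ab})\rho_a$, and likewise for $b$. We obtain
\[
\rho_{ab}-\rho=\kappa\frac{f_af_b}{ff_{ab}}(\rho_a-\rho_b).
\]
Multiplying by $P$ or $Q$ and restoring $\varepsilon$ gives the first two equations of \eqref{bil}.

Next put $y=Y\rho=Sr$. Then $\rho=r+Xy$, $y^Tr=0$, and $\theta_\pm:=f_\pm/f=1+r_\pm^Ty$. Equation \eqref{CESb} gives $y^TJXy=\frac12y^T\Theta y=(\theta_+-1)(\theta_--1)$. Also $y^TJr=\theta_++\theta_--2$. Adding these and using \eqref{CESc},
\[
\theta_+\theta_--1=y^TJ\rho=\tfrac12\rho^T(J^TY-YJ)\rho=P\rho\cdot Q\rho ,
\]
which is \eqref{bilc}. Finally, both expressions for $W$ in \eqref{sysU} equal $f_af_b/(ff_{ab})$.
\end{proof}

The equations for $X$ can be solved in closed form. Put
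\begin{align}\label{omega}
\omega(s,t)=\frac{s-t}{st-1}=-\frac1s+\frac{s-s^{-1}}{st-1},
\end{align}
and let $s$ and $t$ act on matrices as left multiplication by $A$ and right multiplication by $A^T$.

\begin{Lem}\label{LX}
Suppose that $pp'\ne1$ for all eigenvalues $p,p'$ of $A$. Then $X=\omega(s,t)(rr^T)=EX_0E^T$ is skew and satisfies \eqref{CESa} and \eqref{CESb}. It is the only solution of $AXA^T-X=r_+\wedge r$. If $r_0$ is cyclic for $A$, the matrix $(X_0,r_0)$ has rank $N$. If moreover $N$ is even, $X$ is invertible.
\end{Lem}

\begin{proof}
With $B(s)=q(s)/s$, equations \eqref{CESa} and \eqref{CESb} follow from the identities
\[
(st-1)\omega=s-t,\quad (B(s)B(t)-1)\omega=B(s)-B(t),\quad \Big(s+\frac1s-t-\frac1t\Big)\omega=\frac st+\frac ts-2 .
\]
Uniqueness holds because the operator $st-1$ is invertible. For a vector $y$,
\begin{align}\label{ky}
X_0y=k_y(A)r_0,\qquad k_y(s)=y^T\omega(s,A)r_0 .
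\end{align}
Let $r_0$ be cyclic, $X_0y=0$ and $y^Tr_0=0$. By \eqref{omega}, the characteristic polynomial of $A$ divides $\det(I-sA)\,y^T(sA-I)^{-1}r_0$. The latter has degree less than $N$, so it vanishes, and $y=0$. Thus $(X_0,r_0)$ has rank $N$. The last claim follows since $X_0$ has even rank.
\end{proof}

\subsection{Completeness}

An \emph{exponential polynomial} is a finite sum of plane waves $e_\gamma$ with coefficients in $\C[n,m]$. A solution of \eqref{sys} is \emph{elementary} if $u,v,w$ are quotients of exponential polynomials with a common denominator $F$ such that, for each $m$, $F_{n,m}\neq0$ for large $n$. Identities between such quotients, including \eqref{sys}--\eqref{nonloc}, are understood after clearing denominators. The solution is \emph{decaying} if, for each $m$, the functions $u$, $v$, $w-1$ tend to zero exponentially as $n\to+\infty$. No bilinear form, Lax pair or spectral condition is assumed.

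Let $\mathcal L$ be the space of $\C^{2M}$-valued exponential polynomials that solve \eqref{lin} and involve only exponents with $|p|<1$. We call $(A,r_0,Y,C)$ \emph{data for} $\phi=Cr$ if the spectrum of $A$ lies in $\{0<|p|<1,\ p\ne-\kappa\}$ and $Y$ is a skew solution of \eqref{CESc}. For data, $X$ is always taken from Lemma \ref{LX}, so Theorem \ref{T1} gives a decaying elementary solution. The map $p\mapsto p+1/p$ is univalent in the punctured disc, so $A$ is then a polynomial in $J$.

\begin{Thm}\label{T2}
Every $\phi\in\mathcal L$ has data with $N\le2d$, where $d$ is the least order of a scalar constant-coefficient recurrence in $n$ satisfied by $\phi$. The resulting solution depends only on $\phi$. The map $\phi\mapsto(u,v,w)$ is a bijection from $\mathcal L$ onto the set of all decaying elementary solutions of \eqref{sys}, and $(u,v)$ determines $\phi$.
\end{Thm}

We need two lemmas. Call data \emph{reduced} if $r_0$ is cyclic and $\ker C\cap\ker Y$ contains no nonzero $A$-invariant subspace.

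\begin{Lem}\label{Lind}
The numbers $y_{jk}=r_{j,m}^TYr_{k,m}$ and the functions $f,g,h$ depend only on $\phi$. If $\phi$ has data, it has reduced data, which are unique up to a change of basis.
\end{Lem}

\begin{proof}
Fix $m$ and suppress it. By \eqref{CESc},
\[
y_{j+1,k}+y_{j-1,k}-y_{j,k+1}-y_{j,k-1}=\phi_j^T\Sigma\phi_k .
\]
The difference of two such arrays is skew, solves the homogeneous equation, and tends to zero along each diagonal $k-j=l$. The equation at $k=j$ shows that it is constant, hence zero, on the diagonal $l=1$. If it vanishes on the diagonal $l-2$, it is constant, hence zero, on the diagonal $l$. So it vanishes.

We have $X_n=-\sum_{j\ge n}r_{j+1}\wedge r_j$. Thus, for large $n$, the terms of the series
\begin{align}\label{neu}
\bU=\sum_{k\ge0}C(XY)^kr,\qquad \log f=-\sum_{k\ge1}\frac{\operatorname{tr}(XY)^k}{2k}
\end{align}
are expressed through $\phi_j$ and $y_{jk}$. Exponential polynomials that agree for large $n$ are equal, so $\phi$ determines $f,g,h$.

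To reduce given data, restrict them to the cyclic subspace of $r_0$ and factor out the largest invariant subspace of $\ker C\cap\ker Y$. For reduced data and a polynomial $\pi$, we have $\pi(A)r_0=0$ exactly when $CA^j\pi(A)r_0=0$ and $(A^kr_0)^TYA^j\pi(A)r_0=0$ for all $j,k$. These conditions involve only $\phi$. Hence $\phi$ determines $A$, $C$ and $Y$ in the basis $r_0,Ar_0,\dots,A^{N-1}r_0$.
\end{proof}

\begin{Lem}\label{Llin}
If $0\ne c\in\C(n,m)$ and $L(ce_\gamma)=0$, then $\gamma\in\mathcal C$ and $c$ is a polynomial.
\end{Lem}

\begin{proof}
The equation reads $qc_{ab}-c-\kappa pc_a+\kappa(q/p)c_b=0$. Divide by $c$ and go to infinity along a generic ray. The four coefficients must sum to zero, so $\gamma\in\mathcal C$. They sit at the vertices of a parallelogram. Their sums over two opposite edges are $-(1+\kappa p)$ and $q(1+\kappa/p)$; over the other two they are $\kappa q/p-1$ and $q-\kappa p$. If one edge sum vanished, so would the opposite one, giving $\kappa^2=1$. So no edge sum vanishes.

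Let $\pi$ be an irreducible factor of the denominator of $c$. If a nonzero lattice translation fixes $\pi$, then $\pi$ is a polynomial in one linear form, hence is linear. In either case there is a real linear form $\ell$ on $\Z^2$ whose kernel is the stabilizer of $\pi$. Replacing $\pi$ by an extreme translate, we may assume that $c$ has a pole along $\pi=0$, while $c(\cdot+z)$ has none there if $\ell(z)>0$. Shift the equation so that a vertex minimizing $\ell$ is at the origin. If this vertex is unique, its pole cannot cancel. Otherwise $\ell$ is minimal on an edge parallel to the line $\pi=0$. The leading Laurent coefficient of $c$ along this line is then a nonzero rational function solving a two-term recurrence with the coefficients of that edge. This forces the edge sum to vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Existence of data.} Each term $\phi_\gamma$ of $\phi$ solves \eqref{lin}, so $\gamma=(p,q)\in\mathcal C$ and $p\neq-\kappa$. Let its coefficient have degree $k-1$ in $n$. On a space with basis $\xi_0,\dots,\xi_{2k-1}$ put $J\xi_a=(p+1/p)\xi_a+\xi_{a+1}$, with $\xi_{2k}=0$. Let $A$ be the solution of $A+A^{-1}=J$ with the single eigenvalue $p$, and let $r_0=\xi_0$. Define $C$ by $CA^nr_0=\phi_\gamma(n,0)$; then $C\xi_a=0$ for $a\geq k$. We have $Cr=\phi_\gamma$ for all $m$, because among sequences of the form $p^n\times$polynomial, \eqref{lin} determines each row from a neighbouring one. Put
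\begin{align}\label{Yblock}
Y_{ab}=\frac12\sum_{\substack{j+l=a+b-1\\ j<a}}G_{jl}-\frac12\sum_{\substack{j+l=a+b-1\\ j\ge a}}G_{jl}.
\end{align}
This array is skew, satisfies $Y_{a+1,b}-Y_{a,b+1}=G_{ab}$, and vanishes for $a+b\ge2k$. So it solves \eqref{CESc}. Now take the direct sum over $\gamma$. The off-diagonal blocks of \eqref{CESc} are Sylvester equations with disjoint spectra. They determine the remaining blocks of $Y$ uniquely, and $Y$ is skew. By Lemma \ref{Lind}, the solution depends only on $\phi$; we denote it by $(\bU[\phi],w[\phi])$.

\emph{Formal expansions.} Let $\Gamma\subset(\C^\times)^2$ be a finitely generated group containing all exponents under consideration. Write $\Gamma=\Gamma_t\times\Gamma_f$ with $\Gamma_t$ finite and $\Gamma_f$ free. Order $\Gamma_f$ by $-\log|p|$, breaking ties lexicographically. Let $\mathcal H$ be the ring of formal sums $\sum c_\gamma e_\gamma$, $c_\gamma\in\C(n,m)$, whose support projects to a well-ordered subset of $\Gamma_f$. The least element of this subset is the \emph{order} of the sum. Shifts act termwise. A sum is \emph{small} if all its exponents have $|p|<1$. Multiplication by a small sum raises the order.

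In the data just constructed, block $\gamma$ of $r$ is a polynomial times $e_\gamma$, and block $(\gamma,\gamma')$ of $X$ is a polynomial times $e_\gamma e_{\gamma'}$. Thus \eqref{neu} is the expansion of $\bU[\phi]$ in $\mathcal H$. If $\phi,\psi\in\mathcal L$ have no common exponent, every nonlinear term involving a block of $\psi$ contains further small factors. Hence
\begin{align}\label{tri}
\bU[\phi+\psi]=\bU[\phi]+\psi+\text{terms of order greater than }\ord\psi .
\end{align}
Given $\phi\ne\phi'$, split off their common terms of order less than $\ord(\phi-\phi')$ and apply \eqref{tri} to each. This gives $\bU[\phi]\neq\bU[\phi']$, proving injectivity.

Let $(\bU,w)$ be a decaying elementary solution. The waves $e_\gamma$, $\gamma\in\Gamma_t$, span the functions that are periodic under some sublattice $\Lambda$ of finite index. So $\mathcal H$ is a product of Hahn series fields, one for each class in $\Z^2/\Lambda$. The denominator $F$ is nonzero on each class, hence invertible, and $(\bU,w)$ solves \eqref{sysU} in $\mathcal H$.

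Fix a class, and let $F_1$ be a numerator of $\bU$ or $w-1$ that is nonzero on it. Let $\zeta_1$ and $\zeta$ be the largest values of $|p|$ in $F_1$ and $F$ on this class. On a suitable row of the class, $\limsup|F_1|^{1/n}=\zeta_1$, while $|F|=O(n^K\zeta^n)$ for some $K$. Exponential decay gives $\zeta_1<\zeta$. Therefore $\bU$ and $w-1$ are small.

\emph{Surjectivity.} Let $\phi\in\mathcal L$ have exponents in $\Gamma$, and suppose that $D=\bU-\bU[\phi]$ and $\Delta=w-w[\phi]$ are not both zero. Write \eqref{sysU} as
\[
L\bU=\kappa(W-1)(\bU_+-\wh\bU_-),\qquad w_+-w=(U\cdot V)w-(\wh U\cdot\wh V)w_+ .
\]
By subtraction, $LD$ and $\Delta_+-\Delta$ are sums of shifts of components of $D$ and $\Delta$, each multiplied by a small sum. So the terms of least order in the pair $(D,\Delta)$ satisfy $LD=0$ and $\Delta_+=\Delta$. The second equation has no nonzero solution $ce_\gamma$ with $p\ne1$. Hence these terms belong to $D$. By Lemma \ref{Llin}, their sum $\psi$ lies in $\mathcal L$ and has exponents in $\Gamma\cap\mathcal C$.

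Start from $\phi=0$ and repeatedly replace $\phi$ by $\phi+\psi$. Inductively, $\ord D$ exceeds the orders of all terms of $\phi$, so \eqref{tri} applies and $\ord D$ increases. Each step therefore uses a new point of $\Gamma\cap\mathcal C$.

Lang's theorem \cite{Lang} (see also \cite{Lau}) states that an irreducible curve in $(\C^\times)^2$ which is not a translate of a subtorus meets every finitely generated subgroup in a finite set. The polynomial $pq+\kappa q-p-\kappa p^2$ is irreducible because $\kappa\neq0$ and $\kappa^2\ne1$, and it is not a binomial. So $\Gamma\cap\mathcal C$ is finite, and the process ends with $D=0$ and $\Delta=0$.
\end{proof}

\noindent{\bf Remark 1.} Double Casoratians are exponential polynomials. So for $M=1$, all decaying solutions of \cite{ZFF} are among those of Theorem \ref{T2}.

\section{The local equation: solutions and continuum limit}

\subsection{Solutions to the local equation}

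\begin{Thm}\label{T3}
The decaying elementary solutions of the local equation are exactly those with $\phi=\binom{\psi}{\sigma\psi^*}\in\mathcal L$. Their reduced data can be chosen with $A,r_0,Y$ real and $Q=\sigma P^*$. If $\sigma=I$, then $f\ge1$ on $\Z^2$, so the solution is nonsingular. In this case $u$ decays exponentially in both directions, and for reduced data and every $m$,
\begin{align}\label{mass}
\sum_{n\in\Z}\log(1+|u_{n,m}|^2)=-\log|\det A| .
\end{align}
\end{Thm}

\begin{proof}
Replacing $(A,r_0,Y,P,Q)$ by $(A^*,r_0^*,Y^*,\sigma Q^*,\sigma P^*)$ changes the solution into $(\sigma v^*,\sigma u^*,w^*)$. The first claim thus follows from Theorem \ref{T2}. For such $\phi$, the replacement fixes the reduced data written in the basis $A^jr_0$, by Lemma \ref{Lind}. This gives the second claim.

Let $\sigma=I$. On each row, $f$ is real, tends to $1$ at $+\infty$, and satisfies $f_+f_-=f^2+|g|^2$. Descending induction on $n$ gives $f>0$. Then $\log f$ is convex and tends to zero, so $f\geq1$.

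Take real reduced data and a real vector $\xi\in\ker Y$. By \eqref{CESc}, $2|P\xi|^2=\xi^TG\xi=0$. So $C\xi=0$, and $YJ\xi=J^TY\xi-G\xi=0$. Thus $\ker Y$ is an invariant subspace of $\ker C$ and must vanish. Hence $N$ is even, and $X$ is invertible by Lemma \ref{LX}. We can now write
\begin{align}\label{detid}
f^2=\det X\,\det Y\,\det(I-X^{-1}Y^{-1}).
\end{align}
As $n\to-\infty$, $X^{-1}\to0$ exponentially, so $f_+/f\to|\det A|$ exponentially. Since $1+|u|^2=f_+f_-/f^2$, the field $u$ decays exponentially and the sum in \eqref{mass} telescopes.
\end{proof}

\noindent{\bf Remark 2.} For $\sigma=I$, exponential decay is automatic for solutions of the bilinear form. Let $f$, $g$, $h=g^*$ be exponential polynomials solving \eqref{bil}, with $f$ real and nowhere zero, and let $w\to1$ as $n\to+\infty$. On a fixed row, let $\zeta$ be the largest modulus of an exponent of $f$, and let $f^0,g^0$ be the parts of $f,g$ of modulus $\zeta$. By \eqref{bilc}, $g$ has no larger exponent and $f^0_+f^0_--(f^0)^2=|g^0|^2$. A zero of $f^0$ would propagate along the row, so there is none. The function $\log|f^0\zeta^{-n}|$ is convex and at most $O(\log|n|)$ in both directions, hence constant. So $g^0=0$ and $f^0$ is a geometric progression. It follows that the solution is decaying.

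\subsubsection{Soliton solutions}
Let $\sigma=I$ and $\psi=\sum_{j=1}^kc_je_j$, where $c_j\in\C^M$ and $e_j=p_j^nq(p_j)^m$. Put $p_{k+j}=p_j^*$ and $\mu_j=p_j+1/p_j$. If $p_1,\dots,p_{2k}$ are distinct, we may take $A$ diagonal, with
\[
X_{jl}=\frac{p_j-p_l}{p_jp_l-1}e_je_l\quad(j,l\le2k),\qquad Y_{j,k+l}=-Y_{k+l,j}=\frac{c_j\cdot c_l^*}{\mu_j-\mu_l^*}\quad(j,l\le k),
\]
and the other entries of $Y$ zero. These are multi-solitons of the type found by Ohta. For $k=1$,
\[
u=\frac{\varepsilon c_1e_1}{1+|c_1|^2|p_1e_1|^2/(1-|p_1|^2)^2}.
\]

\subsubsection{Jordan-block solutions}
Polynomial coefficients in $\psi$ give multiple-pole solutions through \eqref{Yblock}, with no restriction on the polarizations. Jordan blocks are also needed for some constant coefficients. Take $0\neq\psi=ce_1+c'e_1^*$ with $p_1\notin\mathbb R$. A $1\times1$ diagonal block of \eqref{CESc} requires $c\cdot c'^*=0$. In that case the reduced data have $N=2$, and the mass \eqref{mass} is $-2\log|p_1|$. Otherwise they have two blocks of size two, and the mass is $-4\log|p_1|$. These are the discrete-time forms of the fundamental and composite breathers of \cite{COP,LCP}.

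\subsection{Continuum limit}\label{cl}

Equation \eqref{CESc} does not involve $\delta$. Fix the data and put $z=m\delta$. The matrix $q(A)^{z/\delta}$ is analytic in $(z,\delta)$ near $\delta=0$. So $f,g,h$ converge as $\delta\to0$, with local error $O(\delta)$, to the functions \eqref{fgh} formed with
\[
E=A^ne^{z(A-A^{-1})},\qquad \varepsilon=(-i)^ne^{-2iz}.
\]
Equations \eqref{bil} also hold for non-integer $m$, since a fractional shift only changes $r_0$ and a constant phase. Dividing the first of them by $\delta$ and letting $\delta\to0$ gives
\begin{align}\label{sd}
iu_z-2u+(1+u\cdot v)(u_++u_-)=0 .
\end{align}
The constraint $v=\sigma u^*$ persists, as does the bound $f\geq1$ for $\sigma=I$.

If $\psi$ is a sum of $k$ plane waves, an exponent needs a block of size two only when it occurs in both $\psi$ and $\psi^*$. So we may take $N\le2k$. The scaling $(C,Y)\to(tC,t^2Y)$ then gives a Hirota expansion in $t$ that stops at order $2k$. This proves, for all $k$ and $M$, the termination observed in \cite{LCP}.

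\section{The nonlocal equation: solutions and continuum limit}

\subsection{Solutions to the nonlocal equation}

\begin{Thm}\label{T4}
Let $N$ be even, let $Y$ be skew with $Y^2=I$, let $J_0$ be symmetric and commute with $Y$, and let $P$ be any $M\times N$ matrix. Put
\begin{align}\label{nl}
J=J_0-P^TP,\qquad Q=-PY .
\end{align}
Suppose that $J$ has $\ell$ distinct eigenvalues, each with one Jordan block, and that none lies in $[-2,2]\cup\{-\kappa-1/\kappa\}$. Let $A$ be the solution of $A+A^{-1}=J$ with spectrum in the unit disc. Then exactly $2^\ell$ vectors $r_0$ satisfy
\begin{align}\label{r0}
r_0^T(\lambda I-A)^{-1}r_0=\frac1{\lambda^2-1}\Big(1-\frac{\det(I-\lambda A)}{\det(\lambda I-A)}\Big),
\end{align}
and each gives a decaying elementary solution of the nonlocal equation. Conversely, every nonzero decaying elementary solution of the nonlocal equation arises in this way.
\end{Thm}

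For the converse we must first show that $Y$ is invertible. The positivity used in Section 3 is not available here.

\begin{Lem}\label{LY}
If reduced data give a solution with $v_{n,m}=u_{-n,-m}$, then $Y$ is invertible.
\end{Lem}

\begin{proof}
Work on the row $m=0$, where $\bU_{-n}=\Sigma\bU_n$, and put $F_n=f_{-n}$. By \eqref{bilc}, $f_+f_-F^2=F_+F_-f^2$. A zero of $F$ at a large $n$ would propagate to all larger $n$, which is impossible. So $F/f$ is a geometric progression. Consequently, as $n\to-\infty$, the entries of $R$, $\rho$ and $H=RX$ have expansions in terms $\pi(n)\zeta^n$, with $\pi$ polynomial and finitely many $\zeta$ in each disc. The \emph{leading part} consists of the terms with least $|\zeta|$. In this proof, \emph{small} means that all $|\zeta|>1$. In particular, $\bU$ is small.

Since $H=XR^T$, relation \eqref{rk2} gives
\begin{align}\label{H}
H_+-H=R_+(X_+-X)R^T=\rho_+\wedge\rho .
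\end{align}
By \eqref{CES}, $JR-RJ=R(JXY-XYJ)R=R\Theta S+HGR$. Apply this to $r$, and use $r_\pm^TSr=\theta_\pm-1$ and $Rr_\pm=\theta_\pm\rho_\pm$. With $Z=HC^T\Sigma$ we get
\begin{align}\label{spec}
J\rho=(1+U\cdot V)(\rho_++\rho_-)+Z\bU,\qquad Z_+-Z=(\rho_+\bU^T-\rho\,\bU_+^T)\Sigma .
\end{align}

These equations split along the generalized eigenspaces of $A$. Suppose that a block of $\rho$ is not small. By the second equation, the same block of $Z$ is a constant plus terms negligible against the leading part $\rho^0$ of that block. The first equation then gives $J\rho^0=\rho^0_++\rho^0_-$. Hence $\rho^0=A^n\xi$, since the solutions $A^{-n}\xi'$ are small. It follows that $A^{-n}\rho$ grows at most polynomially. The vector $y=Y\rho$ satisfies
\[
X_0(A^T)^ny=A^{-n}\rho-r_0,\qquad r_0^T(A^T)^ny=0 .
\]
By Lemma \ref{LX}, $(A^T)^ny$ grows at most polynomially, so $y$ is small.

If $\rho$ were not small, its leading part $A^n\xi\neq0$ would lie in $\ker C\cap\ker Y$ for all $n$. This is impossible for reduced data. So $\rho$ is small, and $H$ is bounded by \eqref{H}. Then $RA^n(X_0,r_0)=(H(A^T)^{-n},\rho)$ is bounded. By Lemma \ref{LX}, $RA^n$ is bounded, so $R\to0$ as $n\to-\infty$. But $R$ is the identity on $\ker Y$. Hence $\ker Y=0$.
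\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Reversal of data.} Suppose that $X$ and $Y$ are invertible, and put $\eta=X^{-1}r=(E^T)^{-1}\eta_0$. As in \eqref{rk2}, the matrix $X_+X^{-1}$ multiplies $r$ and $r_+$ by the same nonzero number. Hence
\[
X_+^{-1}-X^{-1}=-X_+^{-1}(r_+\wedge r)X^{-1}=\eta_+\wedge\eta .
\]
At the point $(-1,0)$ this reads $A^TX_0^{-1}A-X_0^{-1}=A^T\eta_0\wedge\eta_0$. So Lemma \ref{LX} assigns the matrix $X_0^{-1}$ to $(A^T,\eta_0)$. Also $\rho=-Y^{-1}(I-X^{-1}Y^{-1})^{-1}\eta$. Therefore $\bU_{-n,-m}$ is the solution with data
\begin{align}\label{dual}
(A^T,\ \eta_0,\ Y^{-1},\ -CY^{-1}).
\end{align}
For these data, \eqref{CESc} is obtained by multiplying the original equation by $Y^{-1}$ on both sides.

\emph{The vector $r_0$.} Let $A$ be symmetric, $N$ even, and $\chi(s)=\det(sI-A)$. We claim that \eqref{r0} holds exactly when $r_0$ is cyclic and $X_0r_0=r_0$. For cyclic $r_0$, formula \eqref{ky} shows that $X_0r_0=r_0$ means
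\[
(1-k_{r_0}(s))\det(I-sA)=c\,\chi(s)
\]
for a constant $c$, because the left side is a polynomial of degree at most $N$. At $s=\pm1$ we get $1\pm r_0^Tr_0=c$. So $r_0^Tr_0=0$ and $c=1$, and by \eqref{omega} the equation is \eqref{r0} with $\lambda=1/s$. Conversely, the right side of \eqref{r0} is $O(\lambda^{-2})$ at infinity and has denominator $\chi$ in lowest terms. So \eqref{r0} forces $r_0^Tr_0=0$ and $r_0$ cyclic, and the computation can be reversed.

To count solutions, fix a cyclic vector $\xi$ and write $r_0=\pi(A)\xi$. Since $A=A^T$, the function $\xi^T(\lambda I-A)^{-1}\xi$ also has denominator $\chi$ in lowest terms. Comparing principal parts, \eqref{r0} says that $\pi^2$ is a given unit of $\C[\lambda]/(\chi)$. Such a unit has $2^\ell$ square roots.

\emph{Sufficiency.} From \eqref{nl}, $JY-YJ=YP^TP-P^TPY=G$, so we have data. The matrix $A$ is symmetric, $X$ is invertible, and $\eta_0=r_0$. Thus \eqref{dual} equals $(A,r_0,Y,\Sigma C)$, which gives $v_{n,m}=u_{-n,-m}$. Also $X_{-n,-m}=X_{n,m}^{-1}$. The square root of \eqref{detid} is
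\[
f(X,Y)=\pm\Pf X\,\Pf Y\,f(X^{-1},Y^{-1}),
\]
with a sign depending only on $N$. Since $\Pf X=\det E\,\Pf X_0$, the functions $f_{-n,-m}$ and $f_{n,m}$ differ by a constant times a plane wave. This gives $w_{n,m}=w_{1-n,-1-m}$.

\emph{Necessity.} Take reduced data, which exist by Theorem \ref{T2} and Lemma \ref{Lind}. By Lemmas \ref{LY} and \ref{LX}, $Y$ is invertible, $N$ is even and $X$ is invertible. The data \eqref{dual} and $(A,r_0,Y,\Sigma C)$ give the same $\bU$, hence the same $\phi$. Define $T$ by $TA^jr_0=(A^T)^j\eta_0$. Then $TA=A^TT$, and $T$ is symmetric because $(A^jr_0)^TTA^kr_0$ depends only on $j+k$. Lemma \ref{LX} gives $X_0^{-1}=TX_0T$, so $T$ is invertible. Equality of the functions $\phi$ and Lemma \ref{Lind} give
\[
-CY^{-1}T=\Sigma C,\qquad TY^{-1}T=Y .
\]
Choose a basis in which the symmetric form $T$ is $I$. Then $A=A^T$, $X_0r_0=r_0$, $Y^2=I$ and $Q=-PY$. Equation \eqref{CESc} now says that $J_0=J+P^TP$ commutes with $Y$. Since $r_0$ is cyclic, $J$ has one Jordan block for each eigenvalue, and \eqref{r0} holds.
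\end{proof}

\subsubsection{Soliton solutions}
For $A=\diag(p_1,\dots,p_N)$, taking residues in \eqref{r0} gives
\[
r_{0,j}^2=\prod_{l\ne j}\frac{1-p_jp_l}{p_j-p_l}.
\]
When $N=2$, the matrix $J_0$ is scalar. Absorbing $r_0$ into the columns $c_1,c_2$ of $P$, we obtain
\[
u=\varepsilon\,\frac{c_1e_1+c_2e_2}{1\pm e_1e_2},\qquad c_1\cdot c_2=0,\quad c_1\cdot c_1+c_2\cdot c_2=\frac{(1-p_1p_2)^2}{p_1p_2}.
\]
For $M=1$, one of $c_1,c_2$ vanishes, as in the one-soliton solution of \cite{ZFF}. For $M\ge2$, one soliton can carry both waves.

\subsubsection{Jordan-block solutions}
These occur exactly when $J_0-P^TP$ has a multiple eigenvalue. In every case the phases are fixed by \eqref{r0} up to one sign for each Jordan block.

\subsection{Continuum limit}
Conditions \eqref{nl} and \eqref{r0} do not involve $\delta$. The limit of Subsection \ref{cl} therefore turns the solutions of Theorem \ref{T4} into solutions of \eqref{sd} with $v_n(z)=u_{-n}(-z)$, for every $M$.

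\section{Conclusions}

We have described all decaying elementary solutions of the $2M$-coupled discrete NLS system \eqref{sys} by one Pfaffian formula, and have parametrized them by the linear space $\mathcal L$. For both reductions, the sufficient conditions known for $M=1$ are replaced by necessary and sufficient conditions valid for all $M$.

Two limitations remain. Theorem \ref{T1} allows eigenvalues on or outside the unit circle, but the converse is proved only under exponential decay at $+\infty$. Algebraically decaying solutions and nonzero backgrounds are therefore not classified. Also, the nonlocal solutions can be singular, as the lower sign in the example above shows at the origin. We have not determined which of them are bounded on the whole lattice.

\begin{thebibliography}{99}

\bibitem{AL} M.J. Ablowitz, J.F. Ladik, On the solution of a class of nonlinear partial difference equations, Stud. Appl. Math. 57 (1977) 1--12.

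\bibitem{AM} M.J. Ablowitz, Z.H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139 (2017) 7--59.

\bibitem{COP} V. Caudrelier, N.J. Ossi, B. Prinari, Breather interactions in the integrable discrete Manakov system and trigonometric Yang-Baxter maps, arXiv:2503.13228.

\bibitem{DM} F. Demontis, C. van der Mee, Exact solutions to the integrable discrete nonlinear Schr\"odinger equation under a quasiscalarity condition, Commun. Appl. Ind. Math. 2 (2011).

\bibitem{DLZ} X. Deng, S.Y. Lou, D.J. Zhang, Bilinearisation-reduction approach to the nonlocal discrete nonlinear Schr\"odinger equations, Appl. Math. Comput. 332 (2018) 477--483.

\bibitem{Hir} R. Hirota, Discretization of coupled modified KdV equations, Chaos Solitons Fractals 11 (2000) 77--84.

\bibitem{HIT} R. Hirota, M. Iwao, S. Tsujimoto, Soliton equations exhibiting Pfaffian solutions, Glasgow Math. J. 43A (2001) 33--41.

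\bibitem{Lang} S. Lang, Integral points on curves, Publ. Math. IH\'ES 6 (1960) 27--43.

\bibitem{Lau} M. Laurent, \'Equations diophantiennes exponentielles, Invent. Math. 78 (1984) 299--327.

\bibitem{LCP} U. Le, A. Chernyavsky, B. Prinari, Soliton and breather interactions in the integrable discrete focusing Manakov system via Hirota's method, arXiv:2605.24333.

\bibitem{Man} S.V. Manakov, On the theory of two-dimensional stationary self-focusing of electromagnetic waves, Sov. Phys. JETP 38 (1974) 248--253.

\bibitem{NS} J.J.C. Nimmo, W.K. Schief, Superposition principles associated with the Moutard transformation: an integrable discretization of a (2+1)-dimensional sine-Gordon system, Proc. R. Soc. Lond. A 453 (1997) 255--279.

\bibitem{Oh1} Y. Ohta, Pfaffian solution for coupled discrete nonlinear Schr\"odinger equation, Chaos Solitons Fractals 11 (2000) 91--95.

\bibitem{Oh2} Y. Ohta, Determinant and Pfaffian solutions for discrete soliton equations, in: SIDE III, CRM Proc. Lecture Notes 25, Amer. Math. Soc., 2000.

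\bibitem{Tsu} T. Tsuchida, Integrable discretization of coupled nonlinear Schr\"odinger equations, Rep. Math. Phys. 46 (2000) 269--278; arXiv:nlin/0002048.

\bibitem{ZZ} D.J. Zhang, S.L. Zhao, Solutions to ABS lattice equations via generalized Cauchy matrix approach, Stud. Appl. Math. 131 (2013) 72--103.

\bibitem{ZFF} S.L. Zhao, X.H. Feng, W. Feng, Discrete nonlinear Schr\"odinger type equations: Solutions and continuum limits, arXiv:2404.14060.

\end{thebibliography}

\end{document}
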